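\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dTVC}{$\Delta$-TVC}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vc}{vc}

\title{Tight Bounds and Dichotomies for Temporal Vertex Cover\\ in Small-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Sliding-Window Temporal Vertex Cover} (\dTVC), each edge of a temporal graph has to be covered in every window of $\Delta$ time slots in which it is active. Hamm, Klobas, Mertzios and Spirakis proved that, for every fixed $\Delta\ge2$, the problem is NP-hard on paths and cycles. They asked for a complete dichotomy in terms of $\Delta$.

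We determine the complexity on paths and cycles for all values of the number $n$ of edges, the lifetime $T$ and the window length $\Delta\geq 2$. The problem can be solved in time $2^{O(\min\{T/\Delta,\;n\log\Delta\})}(nT)^{O(1)}$, and under the Exponential Time Hypothesis this exponent is optimal throughout the range. In particular, the border of polynomial-time solvability lies at $\Delta=\Theta(T/\log T)$. For every fixed $\Delta\ge2$, we also classify each subgraph-closed class of underlying graphs as polynomial or NP-hard. Finally, when every snapshot has degree at most $d$, we improve the approximation ratio from $d-1$ to $(1+o(1))\ln d$, which is asymptotically optimal unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

In many communication, transport and sensor networks, the participants stay the same while the links between them come and go. We use the standard model for such networks, which goes back to Kempe et al.~\cite{KKK}; see~\cite{Meeks} for a recent survey.

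\begin{definition}[Temporal Graph]
A \emph{temporal graph} $(G,\lambda)$ with \emph{lifetime} $T$ consists of an \emph{underlying graph} $G=(V,E)$ and a set $\lambda(e)\subseteq\{1,\dots,T\}$ of \emph{labels} for each edge $e$. The edge $e$ is \emph{active} at the times in $\lambda(e)$.
\end{definition}

Akrida et al.~\cite{AMSZ} introduced \textsc{Sliding-Window Temporal Vertex Cover} (\dTVC) as a model for the repeated monitoring of links. One selects as few pairs (vertex, time) as possible so that every edge is covered in each window of $\Delta$ consecutive time slots in which it is active. The case $\Delta=T$ is called TVC. Akrida et al.\ showed that TVC is as hard as \textsc{Set Cover} on stars, and that for fixed $\Delta$ the problem is polynomial when the snapshots have bounded vertex cover number. They also gave approximation algorithms with ratios $\ln|V|+\ln\Delta+\frac12$, $2\Delta$ and $d$, where $d$ is the maximum degree of a snapshot. Degree restrictions for TVC are studied further in~\cite{HKMS25}.

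The work closest to ours is that of Hamm et al.~\cite{HKMS}. Their main theorem states that, for every fixed $\Delta\ge2$, \dTVC\ is NP-hard when the underlying graph is a path or a cycle. For the same graphs they gave a polynomial-time algorithm for $\Delta=T$, and a $(1+\varepsilon)$-approximation in time $(|V|T)^{O(1/\varepsilon^2)}$. They asked where, between $\Delta=2$ and $\Delta=T$, the problem turns from hard to easy. They also lowered the ratio $d$ to $d-1$ for $d\ge3$. Heck and Akrida~\cite{HA}, who recently treated temporal graphs whose snapshots are stars, still list $d-1$ as the best known ratio in terms of $d$.

\medskip
\noindent\textbf{Our Contribution.}
Our main result (Section~\ref{sec:paths}) determines the complexity of \dTVC\ on paths and cycles with $n$ edges, for all $n$, $T$ and $\Delta\ge2$. It is governed by the quantity
\[
\mu(n,T,\Delta)=\min\{T/\Delta,\ n\log\Delta\}.
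\]
The problem can be solved in time $2^{O(\mu)}(nT)^{O(1)}$ (Theorem~\ref{thm:alg}). Conversely, for \emph{every} prescribed triple $(n,T,\Delta)$, the instances with these parameters encode 3SAT on $\Omega(\mu)$ clauses (Theorem~\ref{thm:hard}). So the exponent is optimal under the Exponential Time Hypothesis (ETH). This answers the question of~\cite{HKMS}: the problem is polynomial for $\Delta=\Omega(T/\log T)$, it is not polynomial for $2\le\Delta=o(T/\log T)$ unless ETH fails, and it is NP-hard for $2\le\Delta\le T^{1-\varepsilon}$. The algorithm also yields a $(1+\varepsilon)$-approximation in time $2^{O(1/\varepsilon)}(nT)^{O(1)}$, for all $\Delta$.

In Section~\ref{sec:classes} we determine to which underlying graphs the hardness theorem of~\cite{HKMS} extends. For fixed $\Delta\ge3$, a subgraph-closed class is polynomial if its connected members have bounded vertex cover number, and it is NP-hard otherwise. For $\Delta=2$ there is exactly one exception: trees of radius at most two are polynomial as well.

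In Section~\ref{sec:approx} we give a deterministic $(\ln d+\ln\ln d+O(1))$-approximation algorithm for arbitrary underlying graphs and arbitrary $\Delta$. It improves on $d-1$ for every $d\ge5$, and it is optimal up to an additive $O(\ln\ln d)$ unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$, and $\log$ has base $2$. The vertex cover number of a graph $F$ is $\vc(F)$. The numbers $T$ and $\Delta\le T$ are part of the input unless $\Delta$ is said to be fixed. As usual, polynomial time means polynomial in $|V|$ and $T$. In the instances of our hardness theorems the largest label equals $T$, so these theorems also hold when the lifetime is defined as the largest label.

The \emph{snapshot} at time $t$ consists of the edges active at $t$. For $s\in[T-\Delta+1]$, the \emph{window} $W_s$ is $[s,s+\Delta-1]$. The $b$-th \emph{block} is $B_b=[(b-1)\Delta+1,b\Delta]$. An \emph{appearance} $(v,t)\in V\times[T]$ \emph{covers} the edge $e$ at time $t$ if $v\in e$ and $t\in\lambda(e)$. A \emph{demand} is a pair $(e,W_s)$ with $\lambda(e)\cap W_s\ne\emptyset$. Its \emph{support} is the set of appearances that cover $e$ at a time in $W_s$. A \emph{solution} is a set of appearances that meets the support of every demand, and \dTVC\ asks for a smallest solution. A label $t$ of $e$ is \emph{forced} if $\lambda(e)\cap W_s=\{t\}$ for some window $W_s$.

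We use the following two facts repeatedly.

\begin{observation}\label{obs:tight}
If $k$ demands have pairwise disjoint supports, then every solution of size at most $k$ consists of exactly one appearance from each of these supports.
\end{observation}

\begin{observation}\label{obs:wire}
Let $I,I'$ be consecutive intervals of $\Delta$ time slots, and let $e$ have a label in every window contained in $I\cup I'$. If a solution covers $e$ at exactly one time $t\in I$ and at exactly one time $t'\in I'$, then $t'\le t+\Delta$.
\end{observation}

Indeed, otherwise $e$ is not covered in $W_{t+1}$. Finally, ETH implies that 3SAT on formulas with $M$ clauses cannot be solved in time $2^{o(M)}$~\cite{IPZ}. By repeating literals, we assume that every clause has exactly three literal occurrences.

\section{Paths and Cycles}\label{sec:paths}

In this section $n$ is the number of edges of the underlying path or cycle. We prove the lower bound in Section~\ref{sec:hard} and the matching upper bound in Section~\ref{sec:alg}.

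\subsection{Hardness on Temporal Paths and Cycles}\label{sec:hard}

\subsubsection*{High-Level Description}

We draw the path from left to right. Its edges alternate between \emph{suppliers}, denoted by capital letters, and \emph{consumers}, denoted by small letters. An appearance that covers a supplier is \emph{placed left} or \emph{placed right}, according to the endpoint that it uses. It can also cover the consumer on that side, but not the one on the other side.

Some suppliers are \emph{wires}. The budget allows a wire only one appearance per block. By Observation~\ref{obs:wire}, the position of this appearance within its block can only decrease over time, so a wire stores a number. A constraint is tested by a row of consumers that has one appearance too few, unless some wire stores a suitable number. A row can cross any wire without affecting it. Hence we need no planarity assumption, and each constraint costs only $O(\Delta)$ time slots.

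For $\Delta=2$, our wire is the vertical line gadget of~\cite{HKMS}, and the separation of positive and negative clauses in time also comes from there. States that can drift in only one direction are a familiar device in lower bounds for pathwidth~\cite{LMS}. We give one construction for $\Delta=2$, and another for large $\Delta$ in which each wire stores $\Theta(\log\Delta)$ bits.

\subsubsection*{Short Windows}

\begin{lemma}\label{lem:short}
Given a 3SAT formula $\phi$ with $M$ clauses and $\Delta\ge2$, we can construct in time polynomial in $M$ and $\Delta$ a temporal path with at most $48M+1$ edges and lifetime at most $28M\Delta$, and a number $k$, such that $\phi$ is satisfiable if and only if there is a solution of size at most $k$.
\end{lemma}

\begin{proof}
For every variable $x$ we add a variable $x'$, replace $\overline x$ by $x'$, and add the clauses $x\vee x'$ and $\overline x\vee\overline{x'}$. The new formula is equisatisfiable. It has variables $x_1,\dots,x_N$ with $N\le6M$ and at most $7M$ clauses, and each clause has only positive or only negative literals.

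Suppose first that $\Delta=2$. The path starts with an edge $s_0$, which is followed, for $i=1,\dots,N$, by the eight edges $P_i,p_i,Q_i,q_i,R_i,r_i,S_i,s_i$. Every clause receives a \emph{segment} of eight time slots, and all positive clauses come before all negative ones. Within a segment we use the local times $1,\dots,8$. The segment of a positive clause carries the following labels.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$P_i,\ R_i$ & $S_i$ & $Q_i$ & $p_i,\ q_i$ & $r_i$ & $s_0,\ s_i$\\ \hline
$2,4,5$ & $3,4,6$ & $1,\dots,8$ & $2,3,4,5$ &
\begin{tabular}{@{}ll@{}} $3,4,5,6$ & if $x_i$ is in the clause\\ $4$ & otherwise\end{tabular} & $4$
\end{tabular}
\end{center}
For a negative clause we replace every local time $t$ by $9-t$. The edges $Q_i$ are the wires. No other edge has a label in a window that meets two segments.

All labels of $P_i,R_i,S_i$ are forced. Let $k$ be the number of these labels plus the number of pairs (wire, block). The corresponding demands have disjoint supports, because the suppliers are vertex-disjoint. So a solution of size at most $k$ consists of one appearance for each label of $P_i,R_i,S_i$ and one appearance of each wire in each block. In a positive segment, the \emph{middle} appearance of $P_i$, $R_i$ or $S_i$ is the one at time $4$, and that of $Q_i$ is the one in $\{3,4\}$. Note that an edge with labels $t,\dots,t+3$ in a segment has all its demands there satisfied exactly when it is covered at $t$, at $t+3$, and at one of $t+1,t+2$.

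($\Leftarrow$) Take a solution of size at most $k$. We claim that every positive clause has a variable $x_i$ such that $Q_i$ is covered at local time $5$ of its segment. Suppose not. We show from left to right that all middle appearances of this segment are placed left. This holds for $P_1$, because $s_0$ has to be covered at time $4$. Assume that it holds for $P_i$.
\begin{itemize}
\item The demand of $p_i$ in $\{3,4\}$ forces the middle appearance of $Q_i$ to the left.
\item The demand of $q_i$ in $\{3,4\}$ then does the same for $R_i$.
\item If $x_i$ is not in the clause, the label $4$ of $r_i$ does the same for $S_i$. If $x_i$ is in the clause, then $Q_i$ has no appearance at time $5$. So the appearance of $R_i$ at time $5$ is placed left, to cover $q_i$. Now the demand of $r_i$ in $\{4,5\}$ forces the middle appearance of $S_i$ to the left.
\item If $i<N$, the label $4$ of $s_i$ then does the same for $P_{i+1}$.
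\end{itemize}
In the end $s_N$ is not covered at time $4$. This contradiction proves the claim. By symmetry, every negative clause has a variable whose wire is covered at local time $4$ of its segment.

By Observation~\ref{obs:wire}, a wire that is covered at an odd time is covered at odd times in all later blocks. Let $x_i$ be true if and only if $Q_i$ is covered at an odd time in the last block of the last positive segment. This assignment satisfies all positive and all negative clauses.

($\Rightarrow$) Given a satisfying assignment, cover $Q_i$ at all odd times if $x_i$ is true, and at all even times otherwise. Consider a positive clause with a true variable $x_j$. Place left the middle appearances of all suppliers up to and including $R_j$, and place right the remaining middle appearances. Place right the appearances of each $P_i$ at times $2,5$. Place left those of each $R_i$ at times $2,5$ and those of each $S_i$ at times $3,6$. As the only exception, place the appearance of $R_j$ at time $5$ right, and also place the appearance of $Q_j$ at time $5$ right.

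Each consumer other than $r_j$ is covered by a middle appearance, and $r_j$ is covered at time $5$ by $R_j$. The first and last labels of the consumers with four labels are covered by $P_i$, $R_i$ and $S_i$, except for the label $5$ of $q_j$, which is covered by $Q_j$. So all demands of the segment are satisfied. Negative clauses are symmetric. This gives a solution of size $k$.

For $\Delta>2$ we insert $\Delta-2$ empty snapshots after every second time slot, as in~\cite{AMSZ}. Each new window contains exactly two original time slots, these are consecutive, and every original window arises in this way. So the optimum does not change. The lifetime is at most $4\Delta\cdot7M$.
\end{proof}

\subsubsection*{Long Windows}

\begin{lemma}\label{lem:long}
Let $\phi$ be a 3SAT formula with $M$ clauses, let $L\le3M$ be a positive multiple of $3$, and let $\Delta\ge2^{L+1}+2$. We can construct in time polynomial in $M$ and $\Delta$ a temporal path with fewer than $24M/L$ edges and lifetime at most $48M\Delta$, and a number $k$, such that $\phi$ is satisfiable if and only if there is a solution of size at most $k$.
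\end{lemma}

\begin{proof}
Let $D=2^L$ and $h=\lceil3M/L\rceil\le6M/L$. The path has the $4h-1$ edges $Q_1,q_1,Q_2,\dots,q_{2h-1},Q_{2h}$. The lifetime is $w\Delta$, where $w$ is three times the number of tests listed below. The wire $Q_i$ has the labels
\[
\tau_i(b,z)=(b-1)\Delta+2+2z+(i\bmod2),\qquad b\in[w],\ z\in[0,D-1].
\]
These lie in $B_b$ and avoid its first and last slot. Consecutive wires have no common label.

\emph{Tests.} A test $(i,A,j,A')$ consists of indices $i<j$ and sets $A,A'\subseteq[0,D-1]$ with $A\neq\emptyset$. It will express that $Q_i$ stores a number in $A$ or $Q_j$ stores a number in $A'$. The $m$-th test is carried out in block $b=3m-1$. For each $l\in[i,j-1]$, it gives $q_l$ the following labels:
\begin{itemize}
\item the two \emph{anchors} $(b-1)\Delta$ and $b\Delta+1$;
\item $\tau_l(b,z)$ for all $z\in A$ if $l=i$, and for all $z$ otherwise;
\item $\tau_{l+1}(b,z)$ for all $z\in A'$ if $l+1=j$, and for all $z$ otherwise.
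\end{itemize}
The anchors are forced, because they are the only labels of $q_l$ in $B_{b-1}$ and in $B_{b+1}$. Every window that contains one of the labels above either contains an anchor or equals $B_b$.

Let $k$ be $2hw$ plus the total number of anchors. No wire is active at the time of an anchor, and the edges $q_l$ are vertex-disjoint. So Observation~\ref{obs:tight} applies to the anchors and the demands $(Q_i,B_b)$. In a solution of size at most $k$, the wire $Q_i$ is therefore covered in $B_b$ by a single appearance, at some time $\tau_i(b,z_i(b))$, and all other appearances cover anchors. By Observation~\ref{obs:wire}, $z_i(b)$ is nonincreasing in $b$.

In the block $b$ of a test, the $j-i$ edges $q_i,\dots,q_{j-1}$ have to be covered by the appearances of $Q_i,\dots,Q_j$, each of which covers at most one of them. The appearance of $Q_i$ can do so only if $z_i(b)\in A$, and that of $Q_j$ only if $z_j(b)\in A'$. Hence
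\begin{equation}\label{eq:test}
z_i(b)\in A\quad\text{or}\quad z_j(b)\in A'.
\end{equation}
Conversely, numbers $z_i$ that do not depend on $b$ and satisfy~\eqref{eq:test} for all tests give a solution of size $k$. In the block of a test, we place all wire appearances right if $z_i\in A$, and left otherwise.

\emph{The list of tests.} Split the clauses into $h$ groups of at most $L/3$ clauses. Give each literal occurrence of group $g$ its own bit position in $[0,L-1]$, where position $0$ is the least significant. Write $x_g=z_g$ and $y_g=z_{h+g}$. The bit of $x_g$ that belongs to an occurrence is meant to be the value of its variable, and $y_g$ is meant to be the bitwise complement of $x_g$. The tests come in three phases.
\begin{enumerate}
\item For each $g$ and for $p=L-1,\dots,0$ in this order: bit $p$ of $x_g$ is $0$ or bit $p$ of $y_g$ is $0$.
\item For each clause, in group $g$ say: the three corresponding bits of $x_g$ satisfy the clause. (Here $j=h+g$ and $A'=\emptyset$.) Moreover, order the occurrences of each variable cyclically. For each occurrence $o$, in group $g$, and its successor $o'$, in group $g'$: the bit of $o$ in $x_g$ is $0$ or the bit of $o'$ in $y_{g'}$ is $0$.
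\item For each $g$ and for $p=0,\dots,L-1$ in this order: bit $p$ of $x_g$ is $1$ or bit $p$ of $y_g$ is $1$.
\end{enumerate}
There are $2hL+4M\le16M$ tests, so $w\le48M$. A satisfying assignment gives constant numbers that pass all tests.

For the converse, take a solution of size at most $k$, fix $g$, and let
\[
u_p(b)=\lfloor x_g(b)/2^p\rfloor+\lfloor y_g(b)/2^p\rfloor .
\]
Each $u_p$ is nonincreasing in $b$, and $u_L=0$. Also, $u_p-2u_{p+1}$ is the sum of the $p$-th bits of $x_g$ and $y_g$. By downward induction on $p$, we have $u_p\le2^{L-p}-1$ in the block of the Phase~1 test for $(g,p)$ and in all later blocks. In the same way, $u_p\ge2^{L-p}-1$ in the block of the Phase~3 test for $(g,p)$ and in all earlier blocks.

Thus $x_g+y_g=D-1$ throughout Phase~2. Both summands are nonincreasing, so both are constant there, and $y_g$ is the complement of $x_g$. The tests of Phase~2 now say that all occurrences of a variable receive the same value and that these values satisfy $\phi$.
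\end{proof}

\subsubsection*{Combining the Two Constructions}

\begin{theorem}\label{thm:hard}
Let $\phi$ be a 3SAT formula with $M$ clauses, and let $n$, $T$ and $\Delta\ge2$ be any integers with $\mu(n,T,\Delta)\ge250M$. In time $(nT)^{O(1)}$ we can construct a temporal path with exactly $n$ edges and lifetime $T$, and a number $k$, such that $\phi$ is satisfiable if and only if \dTVC\ has a solution of size at most $k$. For $n\ge3$ the same holds for cycles.
\end{theorem}

\begin{proof}
If $\Delta<18$, then $n>50M$, and we apply Lemma~\ref{lem:short}. Otherwise let $L\geq3$ be the largest multiple of $3$ with $2^{L+1}+2\le\Delta$. Then $\log\Delta<L+5\le3L$, so $n>24M/L$. If $L\le3M$, we apply Lemma~\ref{lem:long}. If $L>3M$, then $\phi$ has fewer than $\Delta$ assignments. In that case we solve it directly, give every edge the single label $T$, and set $k$ to $\lceil n/2\rceil$ or $\lceil n/2\rceil-1$ accordingly.

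In the first two cases we have a path with fewer than $n$ edges and lifetime $T_0\le48M\Delta$, so $T>T_0+\Delta$. Extend it to a path or cycle with $n$ edges, and add the labels $T_0+1$ and $T$ to every edge. Both labels are forced. Every window that is not contained in $[T_0]$ contains one of them or contains no label at all. So the optimum grows by exactly $2\lceil n/2\rceil$.
\end{proof}

In particular, fix any efficiently computable way of choosing $(n,T,\Delta)$ from $M$ with $250M\le\mu=O(M)$ and $\log(nT)=o(M)$. Then ETH rules out the running time $2^{o(\mu)}(nT)^{O(1)}$ on the instances with these parameters. We record two examples.

\begin{corollary}\label{cor:eth}
Assume ETH. On paths and cycles, \dTVC\ cannot be solved in time $2^{o(n+T)}$ for any fixed $\Delta\ge2$. When $\Delta$ is part of the input, it cannot be solved in time $2^{O(n)}T^{O(1)}$.
\end{corollary}

\begin{proof}
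For the first claim take $n=250M$ and $T=250M\Delta$. For the second take $\Delta=M$, $n=\lceil250M/\log M\rceil$ and $T=250M^2$.
\end{proof}

The exact algorithm of~\cite{HKMS} is stated with running time $O(Tc^{O(|E|)})$, where $c=\min\{2^{d_G},\Delta\}$ and $d_G$ is the maximum degree of $G$. Corollary~\ref{cor:eth} shows that, under ETH, the variant with base $2^{d_G}$ cannot hold uniformly in $\Delta$. We use only the base $\Delta$.

\subsection{Algorithmic Results}\label{sec:alg}

\begin{theorem}\label{thm:alg}
For $\Delta\ge2$, \dTVC\ on paths and cycles can be solved in time $2^{O(\mu(n,T,\Delta))}(nT)^{O(1)}$.
\end{theorem}

The bound $2^{O(n\log\Delta)}T$ is due to~\cite{HKMS}. It follows by scanning the time slots and remembering for each edge how long ago it was last covered, capped at $\Delta$. There are $(\Delta+1)^n$ states and at most $2^{n+1}$ choices per time slot.

The new part is the bound $2^{O(T/\Delta)}(nT)^{O(1)}$. Sweeping along the path gives only $\Delta^{O(T/\Delta)}$ states, because every block needs $\Theta(\log\Delta)$ bits. We show that, in a suitable optimum solution, each chosen time is determined by one earlier chosen time and $O(1)$ further bits. These dependencies form a spanning tree of a planar graph, and we cut the instance along the paths of this tree. The tree is not known in advance, so the dynamic program ranges over all candidate paths. Searching over a family of candidate separators in this way is in the spirit of~\cite{BT,MP}.

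\subsubsection*{A Planar Constraint System}

Let $w=\lceil T/\Delta\rceil$. A \emph{port} $\sigma$ is a set consisting of one edge or of two adjacent edges, and $\lambda(\sigma)=\bigcap_{e\in\sigma}\lambda(e)$. A \emph{token} is a pair $(\sigma,t)$ with $t\in\lambda(\sigma)$. It covers the edges of $\sigma$ at time $t$. A set of tokens is \emph{feasible} if it satisfies all demands. Every useful appearance covers exactly the edges of some token, and the edges of every token are covered by one appearance. So it suffices to find a smallest feasible set of tokens.

For an edge $e$, an index $b\in[w]$ and $\theta\in\{0\}\cup B_b$, let $s$ be the smallest element of $B_b$ such that $s>\theta$ and $(e,W_s)$ is a demand. The \emph{deadline} $\delta_{e,b}(\theta)$ is $s+\Delta-1$, or $\infty$ if there is no such $s$.

We define a graph $H$. Its nodes are a root, which forms level $0$, a node $(\sigma,b)$ on level $2b-1$ for each port $\sigma$ and $b\in[w]$, and a node $(e,b)$ on level $2b$ for each edge $e$ and $b\in[w]$. The root is adjacent to level $1$. Whenever $e\in\sigma$, the node $(e,b)$ is adjacent to $(\sigma,b)$ and, if $b<w$, to $(\sigma,b+1)$.

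The graph $H$ is planar. To see this, draw the levels as concentric circles around the root. Put the $i$-th edge $e_i$ and the port $\{e_i\}$ at angle $2\pi i/n$, and put the port $\{e_i,e_{i+1}\}$ halfway between $e_i$ and $e_{i+1}$.

The nodes take the following values.
\begin{itemize}
\item The root has a single value, of cost $0$.
\item The value of $(\sigma,b)$ is a set $X\subseteq\lambda(\sigma)\cap B_b$ with $|X|\le2$. It costs $|X|$.
\item The value of $(e,b)$ is a triple $(\theta,\sigma^-,\sigma^+)$, where $\theta\in\{0\}\cup B_b$ and $\sigma^-,\sigma^+$ are ports containing $e$. It costs $0$. For $b=w$ we require $\delta_{e,w}(\theta)=\infty$.
\end{itemize}
An assignment of values is \emph{valid} if the following holds for each node $(e,b)$ with value $(\theta,\sigma^-,\sigma^+)$.
\begin{enumerate}[(C1)]
\item If $\theta\ne0$, then the value of $(\sigma^-,b)$ contains $\theta$.
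\item If $\delta_{e,b}(\theta)<\infty$, then the value of $(\sigma^+,b+1)$ contains a time that is at most $\delta_{e,b}(\theta)$.
\end{enumerate}
These conditions amount to one binary constraint on each edge of $H$.

The tokens listed by a valid assignment form a feasible set. Indeed, let $(e,W_s)$ be a demand with $s\in B_b$. If $s\le\theta$, then $\theta\in W_s$ and (C1) applies. If $s>\theta$, then $\delta_{e,b}(\theta)\le s+\Delta-1$, and (C2) gives a token in $W_s$.

Let $u$ be a node and let $u'$ be a neighbour of $u$ on the previous level. A value of $u'$ \emph{suggests} the following values for $u$.
\begin{itemize}
\item If $u=(e,b)$ and $u'$ has value $X$, it suggests all values of $u$ with $\theta\in X\cup\{0\}$.
\item If $u=(\sigma,b)$ and $u'=(e,b-1)$ has first component $\theta$, it suggests all subsets of
\[
\bigl\{\max(\lambda(\sigma)\cap B_b),\ \max\{t\in\lambda(\sigma)\cap B_b: t\le\delta_{e,b-1}(\theta)\}\bigr\}.
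\]
\item If $u=(\sigma,1)$, the root suggests all subsets of $\{\max(\lambda(\sigma)\cap B_1)\}$.
\end{itemize}
Maxima of empty sets are omitted. In every case at most $27$ values are suggested.

\begin{lemma}\label{lem:normal}
There is a valid assignment whose cost is the optimum of \dTVC\ and in which every node other than the root has a \emph{parent}: a neighbour on the previous level that suggests its value.
\end{lemma}

\begin{proof}
Among the smallest feasible sets of tokens, choose $S$ with the largest sum of times. Let $X(\sigma,b)=\{t\in B_b:(\sigma,t)\in S\}$. Let $\theta(e,b)$ be the last time in $B_b$ at which $S$ covers $e$, or $0$ if there is none. Put $\delta(e,b)=\delta_{e,b}(\theta(e,b))$.

If $\delta(e,b)$ is finite, the demand that defines it is not satisfied within $B_b$. Hence $b<w$, and
\begin{equation}\label{eq:deadline}
S\text{ covers $e$ at some time $t\in B_{b+1}$ with }t\le\delta(e,b).
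\end{equation}
So we can choose ports $\sigma^-,\sigma^+$ for $(e,b)$ that satisfy (C1) and (C2), taking arbitrary ports where a condition is void. Then $(\sigma^-,b)$ is a parent of $(e,b)$.

Now suppose that $x\in X(\sigma,b)$ is not the maximum of $\lambda(\sigma)\cap B_b$, and let $x'$ be the next element of that set. By the choice of $S$, replacing $(\sigma,x)$ with $(\sigma,x')$ destroys feasibility. So there is a demand $(e,W_s)$ with $e\in\sigma$ that is satisfied only by $(\sigma,x)$, and $x'\notin W_s$. Thus
\[
s\le x\le s+\Delta-1<x'\le b\Delta,
\]
which gives $b\ge2$ and $s\in B_{b-1}$. No other token of $S$ covers $e$ during $[s,x]$. Therefore $\theta(e,b-1)<s$, and $x$ is the first time in $B_b$ at which $e$ is covered. The first fact gives $\delta(e,b-1)\le s+\Delta-1<x'$. The second fact and~\eqref{eq:deadline} give $x\le\delta(e,b-1)$. So $x$ is the largest element of $\lambda(\sigma)\cap B_b$ that does not exceed $\delta(e,b-1)$.

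The second fact also shows that $x=\min X(\sigma,b)$, so there is at most one such $x$. Hence $|X(\sigma,b)|\le2$, and $(e,b-1)$ is a parent of $(\sigma,b)$. If there is no such $x$, every neighbour on the previous level is a parent. The assignment is valid and has cost $|S|$.
\end{proof}

\subsubsection*{Dynamic Programming over Candidate Separators}

The next lemma is classical~\cite{RS,Epp}; we recall its proof. A \emph{root path} in a rooted tree is a path that starts at the root.

\begin{lemma}\label{lem:td}
A planar graph with a rooted spanning tree has a tree decomposition in which every bag is the vertex set of a union of three root paths.
\end{lemma}

\begin{proof}
We may assume that there are at least three vertices, and we add edges to obtain a triangulation. The duals of the non-tree edges form a tree on the faces. The bag of a face consists of the root paths to its three corners, so every edge lies in a bag. A vertex $v$ lies in the bags of the faces that touch the subtree below $v$. A closed walk around this subtree visits exactly these faces. It crosses only non-tree edges, apart from at most one crossing of the edge from $v$ to its parent. So these faces form a connected part of the dual tree.
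\end{proof}

\begin{lemma}\label{lem:dp}
Let $\cF$ be a family of partial assignments for $H$. Suppose that there are a valid assignment $\psi$ of minimum cost and a tree decomposition of $H$ such that the restriction of $\psi$ to each bag is in $\cF$. Then a valid assignment of minimum cost can be found in time $(|\cF|\,nT)^{O(1)}$.
\end{lemma}

\begin{proof}
Discard the members of $\cF$ that violate a constraint. A \emph{state} is a pair $(K,f)$ where $f\in\cF$ and $K$ is a component of $H-\dom f$, or the initial pair $(V(H),\emptyset)$. Let $N(K)$ be the set of nodes outside $K$ with a neighbour in $K$. Call $g\in\cF$ \emph{admissible} for $(K,f)$ if $\dom g$ meets $K$, contains $N(K)$, and $g=f$ on $N(K)$. Define
\[
\val(K,f)=\min_{g\text{ admissible}}\Bigl(\text{cost of $g$ on }K\cap\dom g\ +\sum_{K'}\val(K',g)\Bigr),
\]
where $K'$ ranges over the components of $H[K\setminus\dom g]$ and $\min\emptyset=\infty$. Each $K'$ is a component of $H-\dom g$ and is smaller than $K$. So all values can be computed within the stated time.

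By induction on $|K|$, a finite $\val(K,f)$ is the cost of an assignment to $K$ that, together with $f$ on $N(K)$, satisfies the constraints on all edges meeting $K$.

Conversely, let $f$ be the restriction of $\psi$ to the bag of a tree node $z$, and let $K$ be a component of $H-\dom f$. The tree nodes whose bags meet $K$ form a subtree that avoids $z$. Let $z'$ be its node closest to $z$. Each member of $N(K)$ lies in the bag of $z$ and in some bag meeting $K$, so it lies in the bag of $z'$. Thus the restriction of $\psi$ to the bag of $z'$ is admissible. By induction, $\val(K,f)$ is at most the cost of $\psi$ on $K$. For the initial state, the restriction of $\psi$ to any nonempty bag is admissible. So the value of the initial state is the minimum cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A \emph{guided path} starts at the root of $H$, advances one level in each step, and gives each new node a value suggested by the value of its predecessor. The root has at most $2n$ neighbours, every other node has at most three neighbours on the next level, and there are $2w$ levels. So there are $n\,2^{O(w)}$ guided paths, and we can list them. Let $\cF$ consist of all unions of three guided paths that agree on their common nodes.

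The assignment $\psi$ of Lemma~\ref{lem:normal} has minimum cost, since every valid assignment gives a feasible set of tokens. Choosing one parent for each node gives a spanning tree of $H$ whose root paths, with the values of $\psi$, are guided paths. By Lemma~\ref{lem:td}, the hypothesis of Lemma~\ref{lem:dp} holds. We obtain an optimum solution in time $2^{O(w)}(nT)^{O(1)}$.
\end{proof}

\subsubsection*{Consequences}

\begin{corollary}\label{cor:border}
Let $\Delta(T)\in[2,T]$ be computable in time $T^{O(1)}$. On paths and cycles with window length $\Delta(T)$, the problem \dTVC\ is
\begin{enumerate}[(a)]
\item solvable in polynomial time if $\Delta(T)=\Omega(T/\log T)$;
\item not solvable in polynomial time if $\Delta(T)=o(T/\log T)$, unless ETH fails;
\item NP-hard if $\Delta(T)=O(T^{1-\varepsilon})$ for some $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(a) follows from Theorem~\ref{thm:alg}. For the other parts, apply Theorem~\ref{thm:hard} with $n=250M$ and the smallest $T$ such that $T/\Delta(T)\ge250M$. Then $T=2^{o(M)}$ in~(b), and $T=M^{O(1)}$ in~(c).
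\end{proof}

Parts~(b) and~(c) cannot be merged. For $\Delta(T)=\Theta(T/\log^2T)$, Theorem~\ref{thm:alg} gives a quasi-polynomial algorithm, so under ETH the problem is neither polynomial nor NP-hard.

Combining Theorem~\ref{thm:alg} with the shifting technique~\cite{Baker,HM} improves the approximation scheme of~\cite{HKMS}.

\begin{theorem}\label{thm:eptas}
For every $\varepsilon\in(0,1)$, \dTVC\ on paths and cycles can be $(1+\varepsilon)$-approximated in time $2^{O(1/\varepsilon)}(nT)^{O(1)}$, where the constants do not depend on $\Delta$.
\end{theorem}

\begin{proof}
Let $\ell=\lceil1/\varepsilon\rceil$ and fix $r\in[\ell]$. Cut the range $[T-\Delta+1]$ of window starts just before each block $B_b$ with $b\equiv r\pmod\ell$. Each piece $[s_1,s_2]$ defines an instance on the time slots $[s_1,s_2+\Delta-1]$, with lifetime less than $(\ell+1)\Delta$. Solve these instances by Theorem~\ref{thm:alg}. The union of their solutions satisfies all demands.

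An optimum solution $\cC$ restricts to a solution of each piece. Every appearance of $\cC$ is used at most twice, and it is used twice only if it lies in a block $B_b$ with $b\equiv r\pmod \ell$. For some $r$, these blocks contain at most $|\cC|/\ell$ appearances of $\cC$. We return the best of the $\ell$ solutions.
\end{proof}

\section{A Dichotomy for Underlying Graphs}\label{sec:classes}

In this section $\Delta\ge2$ is fixed.

\begin{theorem}\label{thm:classes}
Let $\cX$ be a class of graphs that is closed under subgraphs. Suppose that there is a constant $k$ such that, for every connected $G\in\cX$,
\begin{center}
$\vc(G)\le k$,\qquad or\qquad $\Delta=2$ and $G$ is a tree of radius at most $2$.
\end{center}
Then \dTVC\ with underlying graphs in $\cX$ is solvable in polynomial time. Otherwise it is NP-hard.
\end{theorem}

The exceptional case is handled by the following lemma.

\begin{lemma}\label{lem:radius}
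On trees of radius at most $2$, the problem $2$-TVC is solvable in polynomial time.
\end{lemma}

\begin{proof}
Root the tree at a centre $c$. An appearance of a vertex at depth $2$ can be moved to its parent. An appearance $(a,t)$ of a child $a$ of $c$ can be moved to $c$, unless some edge below $a$ is active at time $t$. So we allow only the appearances of $c$ and those appearances $(a,t)$ for which an edge below $a$ is active at $t$.

Consider a window $W=\{t,t+1\}$. The support of a demand of an edge below $a$ is now contained in $\{(a,t),(a,t+1)\}$. If $ca$ has exactly one label $t'$ in $W$, the support of $(ca,W)$ is contained in $\{(c,t'),(a,t')\}$. Suppose that $ca$ has both labels. If some edge below $a$ is active in $W$, then its demand implies $(ca,W)$, which we discard. Otherwise the support of $(ca,W)$ is $\{(c,t),(c,t+1)\}$.

So each remaining support has one or two elements. If it has two, they differ in the parity of time plus depth. After we take the singletons, what remains is a vertex cover problem in a bipartite graph.
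\end{proof}

A \emph{spider} consists of a centre $c$ and any number of \emph{legs}, which are paths $(c,a,b)$ that are disjoint apart from $c$. A \emph{tailed spider} has one additional path $(c,x,y,z)$ on three new vertices. A \emph{triangle spider} has one additional triangle $cxy$ on two new vertices.

\begin{lemma}\label{lem:spider}
For $\Delta\ge3$, \dTVC\ is NP-hard on spiders. For $\Delta=2$, it is NP-hard on tailed spiders and on triangle spiders.
\end{lemma}

\begin{proof}
We reduce from \textsc{Vertex Cover}. Replace each edge $uv$ of the input graph by a path $(u,p,q,v)$, and call the result $F$. This raises the vertex cover number by exactly the number of edges. We identify the vertices of $F$ with distinct, polynomially bounded times in $[10\Delta,T-10\Delta]$, as follows.
\begin{itemize}
\item If $\Delta\ge3$, the original vertices, the vertices $p$ and the vertices $q$ are congruent to $0$, $1$ and $2$ modulo $\Delta$, respectively.
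\item If $\Delta=2$, the original vertices are even and the vertices $p$ are odd. We put $q=p+2$ for tailed spiders and $q=p+4$ for triangle spiders. Apart from these pairs, any two vertices differ by at least $20$.
\end{itemize}

For each edge $st$ of $F$ with $s<t$ we build a gadget. It consists of some labels, a set $O$ of appearances and a number $\kappa$, with two properties.
\begin{enumerate}[(i)]
\item Every solution contains at least $\kappa$ appearances of $O$. It contains at least $\kappa+1$ if it contains neither $(c,s)$ nor $(c,t)$.
\item Each of $(c,s)$ and $(c,t)$ can be extended by $\kappa$ appearances of $O$ so that all demands of the gadget are satisfied.
\end{enumerate}
The sets $O$ will be disjoint from each other and from $\{c\}\times V(F)$. It follows that the optimum is $\vc(F)+\sum\kappa$. Indeed, (ii) gives the upper bound. For the lower bound, take the vertices $s$ of $F$ with $(c,s)$ in the solution, and add one endpoint of each edge that they miss; by~(i) each added vertex is paid for. One more leg, active only at time $T$, fixes the largest label and adds $1$ to the optimum.

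\emph{Leg gadget, for $s\not\equiv t\pmod\Delta$.} Take a new leg $(c,a,b)$ and let $h=\lfloor(t-s)/\Delta\rfloor+1$. Put $\lambda(ca)=\{s,t\}$ and $\lambda(ab)=[s-1,s+h\Delta]$. Let $O$ consist of all appearances of $a$ and $b$, and let $\kappa=h+2$.

The edge $ab$ needs an appearance at each of its two extreme labels, and one in each window $W_{s+j\Delta}$ with $0\le j<h$. Suppose that a solution has exactly $\kappa$ appearances in $O$ and avoids $(c,s)$ and $(c,t)$. Both labels of $ca$ are forced, so it contains $(a,s)$ and $(a,t)$. By Observation~\ref{obs:wire}, starting from $(a,s)$, it covers $ab$ in each of these $h$ windows only at the first slot. This contradicts $t\not\equiv s$ and proves~(i). For~(ii), take $a$ at the two extreme labels and at the $h$ times in between that are congruent to the member of $\{s,t\}$ not covered by $c$.

Only the edges $pq$ for $\Delta=2$ remain. In their gadgets we write times relative to $s$, so that $s=0$. The set $O$ consists of all appearances of $c$ and of the additional vertices at the times $-1,\dots,6$, except $(c,s)$ and $(c,t)$.

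\emph{Tail gadget, with $t=2$.} Give $cx$ the labels $[-1,2]$, give $xy$ the labels $\{1,2\}$, and give $yz$ the labels $[0,3]$. Let $\kappa=5$. The label $-1$ of $cx$, the labels $1,2$ of $xy$ and the labels $0,3$ of $yz$ are forced, and their supports are disjoint subsets of $O$.

Suppose that a solution has exactly five appearances in $O$ and avoids $(c,0)$ and $(c,2)$. The demands of $cx$ in $\{0,1\}$ and in $\{2,3\}$ then force $(x,1)$ and $(x,2)$. So $yz$ is not covered in $\{1,2\}$, a contradiction. For~(ii), take $(x,-1),(y,0),(y,3)$. Add $(y,1),(x,2)$ if $(c,0)$ is given, and add $(x,1),(y,2)$ if $(c,2)$ is given.

\emph{Triangle gadget, with $t=4$.} Give $cx$ the labels $\{0\}\cup[2,5]$, give $cy$ the labels $[2,5]$, and give $xy$ the labels $[-1,6]$. Let $\kappa=7$. The labels $2$ and $5$ are forced on both $cx$ and $cy$, and no vertex covers all three edges of the triangle. So a solution has at least $1,1,2,2,1$ appearances of $O$ in the time sets $\{-1\}$, $\{0,1\}$, $\{2,3\}$, $\{4,5\}$, $\{6\}$, respectively.

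Suppose that equality holds everywhere and that $(c,0)$ and $(c,4)$ are avoided. The only appearance in $\{0,1\}$ is then $(x,0)$, so $xy$ is covered at time $2$. As $cx$ and $cy$ are covered at time $2$ as well, both appearances in $\{2,3\}$ are at time $2$. The demands of $cx$ and $cy$ in $\{3,4\}$ now force $(x,4)$ and $(y,4)$. Time $5$ needs a third appearance, a contradiction. For~(ii), take $(x,-1),(c,2),(c,5),(x,6)$. Add $(x,1),(x,3),(y,4)$ if $(c,0)$ is given, and add $(x,0),(x,2),(x,4)$ if $(c,4)$ is given.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Components can be solved separately. If $\vc(G)\le k$, an optimum solution has at most $k$ appearances per time slot, so dynamic programming over the last $\Delta$ slots takes polynomial time~\cite{AMSZ}. Together with Lemma~\ref{lem:radius}, this proves the first claim.

Now suppose that no such $k$ exists. If $\cX$ contains all paths, Theorem~\ref{thm:hard} gives NP-hardness. So assume that the paths in $\cX$ have bounded length. Take connected graphs $G\in\cX$ with arbitrarily large vertex cover number that, if $\Delta=2$, are not trees of radius at most $2$. A depth-first search tree of $G$ has bounded depth, and its non-leaf vertices form a vertex cover of $G$. Hence some vertex $c$ has arbitrarily many non-leaf children, and $G$ contains a spider with centre $c$ and arbitrarily many legs. For $\Delta\ge3$ we are done by Lemma~\ref{lem:spider}.

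For $\Delta=2$, the graph $G$ contains a triangle through $c$ or a path with three edges starting at $c$. Otherwise every vertex would be within distance $2$ of $c$, and every edge would belong to the breadth-first search tree from $c$, so $G$ would be a tree of radius at most $2$. This triangle or path meets at most three legs outside $c$. Hence $\cX$ contains all tailed spiders or all triangle spiders, and Lemma~\ref{lem:spider} applies.
\end{proof}

\section{Algorithms for Bounded Degree Temporal Graphs}\label{sec:approx}

Now the underlying graph and $\Delta$ are arbitrary, and every snapshot has maximum degree at most $d$. One appearance can satisfy up to $d\Delta$ demands, so the usual bound for \textsc{Set Cover} gives only the ratio $1+\ln(d\Delta)$. We remove the dependence on $\Delta$.

We use randomized rounding followed by a repair step, a standard approach for covering problems~\cite{Sri}. The repair step is the edge-by-edge algorithm of~\cite{AMSZ}. Laying out a fractional solution along the time axis, as we do in the analysis, is also used for joint replenishment problems~\cite{JRP}.

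\subsection{Description of the Algorithm}

Fix a rational $\alpha\ge1$. First solve the linear program that minimizes $\sum_p x_p$ over weights $x_p\ge0$ on the appearances, subject to the support of every demand having weight at least $1$. Let $z$ be its value, which is at most the optimum. Next, form a set $R$ by choosing each appearance $p$ independently with probability $\min\{1,\alpha x_p\}$. Finally, for each edge $e$ separately, add a smallest set of appearances that satisfies the demands of $e$ left open by $R$. Let $r_e(R)$ be the size of this set.

The last step is an interval stabbing problem, which the usual greedy scan solves optimally. Whenever the window ending at the current time is an unsatisfied demand of $e$, we cover $e$ at its last label in that window.

\subsection{Running Time and the Approximation Ratio}

Let $P_e$ be the set of appearances that cover $e$, and let $m_e=\sum_{p\in P_e}x_p$. Every appearance covers at most $d$ edges, so $\sum_e m_e\le dz$.

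\begin{lemma}\label{lem:repair}
For every edge $e$ we have $\mathbb{E}[r_e(R)]\le\alpha m_e/(\exp(\alpha)-1)$.
\end{lemma}

\begin{proof}
Order $P_e$ by time, and partition the real interval $(0,m_e]$ into consecutive half-open intervals $I_p$ of lengths $x_p$. Let $\Pi$ be a Poisson process of rate $\alpha$ on $(0,m_e]$, and let $R'=\{p\in P_e:I_p\cap\Pi\ne\emptyset\}$. The events $p\in R'$ are independent and have probabilities $1-\exp(-\alpha x_p)\le\min\{1,\alpha x_p\}$. Since $r_e$ does not increase when appearances are added, it suffices to bound $\mathbb{E}[r_e(R')]$.

Mark every point $g+j\le m_e$ such that $g\in\Pi\cup\{0\}$, $j$ is a positive integer, and $(g,g+j]\cap\Pi=\emptyset$. The support of a demand of $e$ corresponds to an interval $(u,v]$ with $v\ge u+1$. Suppose that this interval avoids $\Pi$, and let $g$ be the last point of $\Pi\cup\{0\}$ with $g\le u$. Then $g+\lfloor u-g\rfloor+1$ is a marked point in $(u,v]$. So $R'$, together with the appearances whose intervals contain a marked point, satisfies all demands of $e$.

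The expected number of marked points is
\[
\sum_{1\le j\le m_e}\bigl(1+\alpha(m_e-j)\bigr)\exp(-\alpha j)\ \le\ \alpha m_e\sum_{j\ge1}\exp(-\alpha j)\ =\ \frac{\alpha m_e}{\exp(\alpha)-1},
\]
where the inequality uses $\alpha j\ge1$.
\end{proof}

\begin{theorem}\label{thm:approx}
For every rational $\alpha\ge1$, \dTVC\ on temporal graphs whose snapshots have maximum degree at most $d$ has a deterministic polynomial-time approximation algorithm with ratio
\[
\alpha\Bigl(1+\frac{d}{\exp(\alpha)-1}\Bigr).
\]
In particular, the ratio $\ln d+\ln\ln d+1+o(1)$ is achievable. When $\Delta$ is part of the input, there is a constant $C$ such that, for all large $d$, the ratio $\ln d-C\ln\ln d$ is not achievable unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
The output has size at most $\Phi(R)=|R|+\sum_e r_e(R)$. By Lemma~\ref{lem:repair},
\[
\mathbb{E}[\Phi(R)]\le\alpha z+\frac{\alpha dz}{\exp(\alpha)-1}.
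\]
To derandomize, note that the state of the greedy scan for $e$ is just the last time at which $e$ has been covered so far. Its transition at time $t$ depends only on whether $R$ covers $e$ at $t$, and these events are independent for different $t$. So $\mathbb{E}[r_e(R)]$ can be computed exactly in polynomial time by dynamic programming, also after some of the choices have been fixed. The method of conditional expectations then finds a set $R$ for which $\Phi(R)$ is at most its expectation. Taking $\alpha$ within $1/d$ of $\ln(d\ln d)$ gives the second claim.

Trevisan~\cite{Tre} proved that \textsc{Set Cover} with sets of size at most $d$ is NP-hard to approximate within $\ln d-O(\ln\ln d)$. As in~\cite{AMSZ}, take a star with one edge per element and one time slot per set, let each edge be active at the sets that contain its element, and put $\Delta=T$. We may assume that solutions use only the centre, so they correspond exactly to set covers. Every snapshot has degree at most $d$.
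\end{proof}

Already $\alpha=2$ gives a ratio below $2+0.32d$, which is smaller than $d-1$ for every $d\ge5$.

\section{Conclusion}

Under ETH, the complexity of \dTVC\ on paths and cycles is $2^{\Theta(\min\{T/\Delta,\;n\log\Delta\})}$ up to polynomial factors. This places the border sought in~\cite{HKMS} at $\Delta=\Theta(T/\log T)$. For each fixed $\Delta\geq2$ we classified all subgraph-closed classes of underlying graphs, and we showed that the best approximation ratio for snapshots of degree at most $d$ is $\ln d\pm O(\ln\ln d)$, unless $\mathrm{P}=\mathrm{NP}$.

Some questions remain open. We have not determined the constants in the exponent. Theorem~\ref{thm:alg} relies on planarity, and we do not know whether the bound $2^{O(T/\Delta)}$ extends to trees of bounded degree. Finally, Theorem~\ref{thm:approx} does not improve the known approximation ratios for $d\le4$.

\end{document}
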